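# Near-extremal elliptic genera of large index

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Following Witten's proposal [W] for pure gravity in three dimensions, Gaberdiel, Gukov, Keller, Moore and Ooguri [G-G-K-M-O] asked how closely a weak Jacobi form of weight 0 and index $m$ can agree with the vacuum character of the $N=2$ superconformal algebra of central charge $c=6m$. Define the *depth* of a state of weight $h$ and charge $\ell$, with $|\ell|\le m$, to be
$$\frac c{24}+\frac{3\ell^2}{2c}-h .$$
This is its distance below the classical black hole threshold. Let $\delta(m)$ be the least $\delta\ge0$ such that some weak Jacobi form agrees with the vacuum character in all terms of depth greater than $\delta$.

In [G-G-K-M-O] it is shown that $\delta(m)=0$ for $m=1,2,3,4,5,7,8,11,13$, and that $\delta(m)>0$ for large $m$. A count of parameters led the authors to conjecture that $\delta(m)$ tends to $1/8$. As far as I know, it was open whether $\delta(m)$ stays away from 0, or in other words whether an arbitrarily small shift of the threshold could rescue pure supergravity. We show that it stays away from 0, and more precisely that
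$$\liminf\delta(m)\ge\tfrac1{12},\qquad \limsup\delta(m)\ge\tfrac18,\qquad \delta(m)\le\tfrac5{24}.$$

The first bound is the main result (theorem 4.4). It also holds for the $N=4$ algebra, and the permitted depth may be any nonnegative continuous function of $|\ell|/m$ with mean less than $1/12$. This gives the conjectured shift of $1/8$ once $c$ is replaced by $c-3$ in both terms of the threshold (example 5.2). The second bound (theorem 4.5) gives the conjectured constant itself for indices $pt^2$, with $p$ a large prime and $t$ large in terms of $p$. The third (theorem 3.1) is an easy consequence of Serre duality. I have not proved that $\delta(m)$ converges to $1/8$.

The proof goes as follows. The values of a Jacobi form at the points of a large fixed prime order $M$ make up a modular function, and its product with a form $w$ of weight 2 and dual type has constant term zero. The vacuum character is a rational function times a Jacobi form $\Psi$ of weight $-1$. There are many forms of weight 2 and few of weight 1. So we can make $w$ vanish enough to remove all the unknown coefficients, while $\Psi w$ still has a pole. The pole makes the constant term grow exponentially in $\sqrt m$, which is a contradiction.

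The proof that $\delta(m)>0$ in [G-G-K-M-O] uses the points of order 2 (see example 5.5), and the idea of specializing to torsion points comes from there. Manschot [M] described the relations between polar coefficients by cusp forms of weight $5/2$. We use Serre duality and the Riemann-Roch formula in the form given by Borcherds [B]. The bound for forms of weight 1 is a limit multiplicity argument in the manner of DeGeorge and Wallach [D-W], and the estimate of the constant term is the first step of the circle method of Hardy and Ramanujan [H-R].

## 2. Modular forms.

This section contains the two estimates we need, one for dimensions and one for Fourier coefficients.

Write $e(x)=e^{2\pi ix}$, $\tau=\sigma+iY$ and $q=e(\tau)$. Let $S$ and $T$ be the usual generators of $Mp_2(\mathbf Z)$, and put $Z=S^2$. All representations $\rho$ are unitary with finite image. A *form* of weight $k\in\frac12\mathbf Z$ and type $\rho$ is a holomorphic vector valued function $f$ on the upper half plane such that $f|_k\gamma=\rho(\gamma)f$ and the exponents in its $q$-expansion are bounded below. We always assume $\rho(Z)=e^{-\pi ik}$. The least exponent is written $\operatorname{ord}f$. The forms of order at least 0 make up the space $M_k(\rho)$, and those of positive order are the cusp forms.

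We use two results from [B].

**Duality** ([B, theorem 3.1], with the constant terms left free). A finite sum $\sum_{n<0}a_nq^n$ with $\rho(T)a_n=e(n)a_n$ is the principal part of a form of weight $k$ and type $\rho$ if and only if its product with each cusp form of weight $2-k$ and dual type has constant term zero. Also, every scalar form of weight 2 for $SL_2(\mathbf Z)$ has constant term zero.

**Dimension formula** ([B, section 4]). For $k\ge2$,
$$\dim M_k(\rho)=(1+k/12)\dim\rho-\alpha(e^{\pi ik/2}S)-\alpha\big((e^{\pi ik/3}ST)^{-1}\big)-\alpha(T).$$
Here $\alpha(X)=\sum\beta_j$ if $X$ has eigenvalues $e(\beta_j)$ with $0\le\beta_j<1$.

Call a sequence of representations *asymptotically regular* if $\operatorname{tr}\rho(\gamma)/\dim\rho\to0$ for every $\gamma$ with nontrivial image in $PSL_2(\mathbf Z)$. By Weyl's criterion the eigenvalues of $T$ then become equidistributed. So for fixed $\delta\ge0$, requiring an element of $M_k(\rho)$ to have order greater than $\delta$ imposes at most $(\delta+o(1))\dim\rho$ linear conditions.

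**Lemma 2.1.** *Suppose that $k=1$ or $k\ge2$. Along an asymptotically regular sequence, $\dim M_k(\rho)/\dim\rho$ tends to $(k-1)/12$.*

Proof. For $k\ge2$, the three terms $\alpha$ in the dimension formula are asymptotic to $1/4$, $1/3$ and $1/2$ times $\dim\rho$, which gives the result.

Now let $k=1$. Fix $\varepsilon>0$, and let $f_1,\dots,f_n$ be an orthonormal basis of the forms of order greater than $\varepsilon$. The norm is given by integrating $\|f\|^2Y\,d\mu$ over the standard fundamental domain, where $d\mu=d\sigma\,dY/Y^2$. By the remark before the lemma it is enough to show that $n=o(\dim\rho)$.

By Parseval's formula, $e^{4\pi\varepsilon Y}\int_0^1\|f_j\|^2d\sigma$ is a decreasing function of $Y$. So the part of the fundamental domain with $Y>1+Y_1$ contributes at most $e^{-4\pi\varepsilon Y_1}$ to the squared norm of $f_j$. Hence there is a compact subset $K$ of the fundamental domain, depending only on $\varepsilon$, such that
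$$n\le2\int_K\sum_j\|f_j\|^2Y\,d\mu .\tag{1}$$

Take $\tau_0\in K$ with imaginary part $Y_0$, and let $B$ be the hyperbolic disc of radius $R$ about $\tau_0$. Put
$$\zeta=\frac{\tau-\tau_0}{\tau-\bar\tau_0},\qquad \kappa(\tau)=\frac{2i\sqrt{Y_0}}{\tau-\bar\tau_0}\ \text{ on }B,\qquad\kappa=0\ \text{ outside }B .$$
On $B$ we have $|\kappa|^2Y=1-|\zeta|^2$. The number $c_R=\int_B(1-|\zeta|^2)d\mu$ tends to infinity with $R$, because $d\mu$ is $4(1-|\zeta|^2)^{-2}$ times Euclidean measure in $\zeta$. The mean value property of $f_j/\kappa$ gives
$$\int f_j\bar\kappa\,Y\,d\mu=c_R\sqrt{Y_0}\,f_j(\tau_0).$$

For each $\omega$ in an orthonormal basis of the space of $\rho$, put
$$\Pi_\omega=\sum_{\gamma\in PSL_2(\mathbf Z)}(\kappa|_1\gamma)\,\rho(\gamma)^{-1}\omega .$$
Unfolding shows that $\langle f_j,\Pi_\omega\rangle=c_R\sqrt{Y_0}\,(f_j(\tau_0),\omega)$. Unfolding and the Cauchy-Schwarz inequality show that
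$$\sum_\omega\langle\Pi_\omega,\Pi_\omega\rangle\le c_R\sum_{\gamma B\cap B\ne\emptyset}|\operatorname{tr}\rho(\gamma)| .$$
As $\tau_0$ varies in $K$ only finitely many $\gamma$ occur, so the right side is $c_R(1+o(1))\dim\rho$. Bessel's inequality now gives
$$\sum_j\|f_j(\tau_0)\|^2Y_0\le c_R^{-1}(1+o(1))\dim\rho$$
uniformly on $K$. By (1), $\limsup n/\dim\rho\le2\pi/(3c_R)$ for every $R$. This proves lemma 2.1.

**Lemma 2.2.** *Let $E$ be a form of weight 1 and type $\rho$ with $\operatorname{ord}E=-\nu<0$, and let $L$ be the coefficient of $q^{-\nu}$ in $\rho(S)^{-1}E$. Let $G(\tau)$ be a linear functional on the space of $\rho$, continuous in $\tau$, of norm at most $C(\operatorname{Im}\tau)^{-2}$ for $\operatorname{Im}\tau\le1$. For large real $n$ put*
$$Y=\sqrt{\nu/n},\qquad\lambda=\sqrt{\nu n},\qquad I=\int_{-1/2}^{1/2}e(-n\tau)\,G(\tau)\big(E(\tau)\big)\,d\sigma .$$

1. *We have $I=O(n^2e^{4\pi\lambda})$, with a constant depending only on $E$ and $C$.*
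2. *Suppose that $G$ is fixed, and that $G(\tau)(L)\sim g\tau^s$ with $g\ne0$ and $s\in\mathbf Z$ as $\tau\to0$ in the sector $|\sigma|\le Y$. Then $I\sim g\,i^{s-1}Y^s(2\lambda)^{-1/2}e^{4\pi\lambda}$ as $n\to\infty$.*

Proof. Let $H$ be the largest imaginary part of a point in the orbit of $\tau$, so that $H\le1/Y$. The function $Y^{1/2}\|E(\tau)\|$ is invariant, so $\|E(\tau)\|=O(Y^{-1}e^{2\pi\nu H})$. Since $|e(-n\tau)|=e^{2\pi\lambda}$, this gives part 1.

If $Y\le|\sigma|\le1/2$ then $H\le1/(2Y)$, so this range contributes $O(n^2e^{3\pi\lambda})$. If $|\sigma|\le Y$ then
$$E(\tau)=\tau^{-1}\rho(S)^{-1}E(-1/\tau)=\tau^{-1}\big(L\,e(\nu/\tau)+O(e^{2\pi\nu'/Y})\big)$$
for some fixed $\nu'$ with $0\le\nu'<\nu$. The error contributes $O(n^2e^{2\pi\lambda(1+\nu'/\nu)})$.

In the main term put $\tau=Y(t+i)$ with $|t|\le1$. Then
$$e(-n\tau+\nu/\tau)=e^{4\pi\lambda}\exp\Big(-2\pi\lambda\,\frac{t^2+it^3}{1+t^2}\Big).$$
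Substituting $t=t'/\sqrt\lambda$ and using dominated convergence gives part 2. This proves lemma 2.2.

## 3. Elliptic genera.

Here we state the problem precisely and prove the upper bound.

Let $\phi(\tau,z)$ be a weak Jacobi form of weight 0 and integer index $m>0$, with complex coefficients, as in [E-Z]. Put $y=e(z)$, $u=y$ and $v=q/y$, so that $uv=q$. The form $\phi$ has no negative powers of $q$, and its transformation law under $z\mapsto\tau-z$ says that $y^m\phi$ is symmetric in $u$ and $v$. So
$$y^m\phi=\sum_{i,j\ge0}c_{i,j}u^iv^j,\qquad c_{i,j}=c_{j,i}.$$
The monomial $u^iv^j$ stands for Neveu-Schwarz states of weight $h=(i+j)/2$ and charge $\ell=i-j$. Its depth is
$$D(i,j)=\frac m4+\frac{\ell^2}{4m}-h .$$
If $q^ny^r$ is the corresponding term of $\phi$, then $r=\ell-m$ and $4mD=r^2-4mn$.

The vacuum characters of the $N=2$ and $N=4$ algebras, with fermions counted negatively, are
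$$V=\prod_{n\ge1}\frac{(1-q^nu)(1-q^nv)}{(1-q^n)(1-q^{n+1})}$$
and
$$V=\prod_{n\ge1}\frac{(1-q^nu)^2(1-q^nv)^2}{(1-q^n)(1-q^{n+1})(1-q^{n-1}u^2)(1-q^{n-1}v^2)} .$$
(The irreducible $N=4$ vacuum character differs from the second product only in weights greater than $m$, which play no part below.)

Let $\delta:[0,1]\to[0,\infty)$ be continuous. We say that $\phi$ is **$\delta$-extremal** if $c_{i,j}$ equals the coefficient of $u^iv^j$ in $V$ whenever
$$|\ell|\le m\quad\text{and}\quad D(i,j)>\delta(|\ell|/m).$$
Up to normalization, $\delta=0$ gives the extremal elliptic genera of [G-G-K-M-O], and constant $\delta$ gives their near-extremal ones, with polarity cutoff $4m\delta$.

The function
$$\vartheta(\tau,z)=y^{-1/2}\prod_{n\ge1}\frac{(1-q^{n-1}u)(1-q^{n-1}v)}{(1-q^n)^2}$$
is a constant multiple of $\theta_1/\eta^3$. It is odd in $z$ and vanishes only on $\mathbf Z\tau+\mathbf Z$. It transforms as a Jacobi form of weight $-1$ and index $1/2$, with trivial character under $SL_2(\mathbf Z)$ and with signs under translations. Comparing products shows that
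$$V=y^\iota\,\Psi\,A(u,v),\tag{2}$$
where
$$\begin{array}{llll}N=2:&\iota=\frac12,&\Psi=\vartheta(\tau,z),&A=\dfrac1{1-u}+\dfrac1{1-v}-1,\\[2ex] N=4:&\iota=-1,&\Psi=\dfrac{\vartheta(\tau,z)^2}{\vartheta(\tau,2z)},&A=\dfrac u{(1-u)^2}-\dfrac v{(1-v)^2}.\end{array}$$
In both cases $\Psi$ is odd, of weight $-1$ and index $\iota$.

We also need the theta decomposition $\phi=\sum_{r\bmod2m}h_r\theta_{m,r}$ of [E-Z, section 5]. In our notation
$$h_{\ell-m}=\sum_{i-j=\ell}c_{i,j}\,q^{-D(i,j)} .$$
Let $W_m$ be the Weil representation on functions on $\mathbf Z/2m\mathbf Z$ by which the $\theta_{m,r}$ transform. Let $W_m^+$ be its even part, of dimension $m+1$. Then $\mathbf h=(h_r)$ is a form of weight $-1/2$ and type dual to $W_m^+$.

The sequence $W_m^+$ is asymptotically regular. Indeed, the products of translations and characters form a basis of $\operatorname{End}(W_m)$ indexed by $(\mathbf Z/2m\mathbf Z)^2$, and conjugation by $\gamma$ permutes this basis up to scalars of absolute value 1. So $|\operatorname{tr}W_m(\gamma)|^2$ is at most the number of fixed points of $\gamma$ on $(\mathbf Z/2m\mathbf Z)^2$. This is $O(m)$ unless $\gamma$ has trivial image in $SL_2(\mathbf Z)$. Applying this to $\gamma$ and $Z\gamma$ bounds the trace on $W_m^+$.

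**Theorem 3.1.** *For either algebra and every $m$ there is a $5/24$-extremal form of index $m$. It can be chosen to agree with the vacuum in all but $o(m)$ of the coefficients with $|\ell|\le m$ and depth greater than $1/8$.*

Proof. Prescribing the coefficients of depth greater than $5/24$ is the same as prescribing the principal part of $\eta^5\mathbf h$, which has weight 2. There are no nonzero cusp forms of weight 0, so by duality this can be done. The resulting Jacobi form is weak, since a term $q^ny^r$ with $|r|\le m$ and $n<0$ has depth at least 1, and its coefficient has been prescribed to be 0.

By duality applied to $\eta^3\mathbf h$, the coefficients of depth in $(1/8,5/24]$ can then be varied in an affine subspace whose codimension is at most the dimension of a space of cusp forms of weight 1. Their type is $W_m^+$ twisted by a character, so this codimension is $o(m)$ by lemma 2.1. An affine subspace of codimension $n$ contains a vector differing from any given vector in at most $n$ coordinates. This proves theorem 3.1.

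## 4. States below the threshold.

We now prove the lower bounds. Until theorem 4.5 we fix a continuous function $\delta\ge0$ and a number $\varepsilon>0$ with
$$\int_0^1\delta(s)\,ds+\varepsilon<\frac1{12}.$$

Let $M$ be an odd prime, and let $X=(a,b)$ run over the vectors of $\mathbf Z^2$ not in $M\mathbf Z^2$. For a function $f(\tau,z)$ of index $\iota'$ put
$$f_X(\tau)=e\big(\iota'(a^2\tau+ab)/M^2\big)\,f\big(\tau,(a\tau+b)/M\big).$$
If $f$ transforms as a Jacobi form of weight $k$, then $f_X|_k\gamma=f_{X\gamma}$ for $\gamma\in SL_2(\mathbf Z)$, as one checks on $S$ and $T$. For a weak Jacobi form $\phi$ of weight 0 and index $m$ we also have
$$\phi_{-X}=\phi_X,\qquad\phi_{X+MX'}=e\big(m\det(X,X')/M\big)\,\phi_X\quad(X'\in\mathbf Z^2).$$

Let $\rho$ be the space of families of numbers $(F_X)$ such that
$$F_{-X}=F_X,\qquad F_{X+MX'}=e\big(-m\det(X,X')/M\big)F_X,$$
with the action $(\rho(\gamma)F)_X=F_{X\gamma}$. This is a unitary representation with finite image and dimension $(M^2-1)/2$. It depends only on $M$ and on $m\bmod M$.

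If $w$ is a form of weight 2 and type $\rho$, then $E=(\Psi_Xw_X)$ is a form of weight 1. Its type $\rho'$ is defined in the same way, using odd families and the extra roots of unity $\Psi_{X+MX'}/\Psi_X$.

**Lemma 4.1.** *If $M$ is large enough, then for every class $m\bmod M$ there is a cusp form $w$ of weight 2 and type $\rho$ such that*
$$\operatorname{ord}w_{a,b}>\delta(|1-2a/M|)+\varepsilon\qquad(0<a<M)$$
*and $\operatorname{ord}E<0$.*

Proof. The representations $\rho$ and $\rho'$ are monomial, with bases indexed by the pairs $\pm X\bmod M$. If $\gamma\ne\pm1$ is fixed and $M$ is large, then $X\gamma\equiv\pm X$ has at most $2M$ solutions mod $M$. So both representations are asymptotically regular as $M\to\infty$, uniformly in $m$. By lemma 2.1,
$$\dim M_2(\rho)=(1/12+o(1))\dim\rho,\qquad\dim M_1(\rho')=o(\dim\rho).$$

We count the conditions on $w$. Vanishing of the constant terms of the $w_{0,b}$ is $(M-1)/2$ conditions. For $0<a<M$ we have $w_{a,b}(\tau+1)=w_{a,a+b}(\tau)$, so the order of $w_{a,b}$ does not depend on $b$. It is also unchanged by $a\mapsto M-a$. The exponents of $w_{a,0}$ lie in one coset of $\frac1M\mathbf Z$. So the remaining conditions number at most
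$$\sum_{a=1}^{(M-1)/2}\Big(M\big(\delta(1-2a/M)+\varepsilon\big)+1\Big)=\Big(\int_0^1\delta+\varepsilon+o(1)\Big)\dim\rho .$$
For large $M$ the space of solutions therefore has larger dimension than $M_1(\rho')$. The map $w\mapsto E$ is injective, so some solution has $E\notin M_1(\rho')$. This proves lemma 4.1.

Fix such an $M$, and one such $w$ for each class mod $M$. Put $\chi=y^{-m}V$, regard it as having index $m$, and define $\chi_X$ as above. For $0<a<M$ the function $\sum_{b=0}^{M-1}\chi_{a,b}w_{a,b}$ has period 1 in $\tau$. Let $I_a$ be its constant term.

**Lemma 4.2.** *If $m$ is large and there is a $\delta$-extremal form $\phi$ of index $m$, then $\sum_{0<a<M}I_a=0$.*

Proof. The product $\phi_Xw_X$ depends only on $X\bmod M$. Its sum over the nonzero classes is a scalar form of weight 2, so has constant term zero. The terms with $a=0$ contribute nothing, because $\operatorname{ord}\phi_{0,b}\ge0$ and $w$ is a cusp form.

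Suppose $0<a<M$, and put $x=a/M$ and $s=1-2x$. It is enough to show that
$$\operatorname{ord}(\phi_{a,b}-\chi_{a,b})\ge-\delta(|s|)-\varepsilon ,$$
for then $\phi_{a,b}w_{a,b}$ and $\chi_{a,b}w_{a,b}$ have the same constant term.

A monomial $u^iv^j$ of $y^m\phi-V$ gives a term with exponent
$$ix+j(1-x)-mx(1-x)=-D(i,j)+\frac m4\Big(\frac\ell m-s\Big)^2 .\tag{3}$$
If $|\ell|>m$ then $i>m$ or $j>m$, and the left side is positive. If $|\ell|\le m$ and the monomial occurs, then $D(i,j)\le\delta(|\ell|/m)$. Since $\delta$ is bounded and uniformly continuous, for large $m$ we have
$$\delta(|s'|)-\frac m4(s'-s)^2\le\delta(|s|)+\varepsilon\qquad\text{for all }s,s'\in[-1,1].$$
So in either case the exponent is at least $-\delta(|s|)-\varepsilon$. This proves lemma 4.2.

**Lemma 4.3.** *If $m$ is large then $\sum_{0<a<M}I_a\ne0$.*

Proof. We may let $m$ tend to infinity in one class mod $M^2$. Then $w$, $E$ and $\nu=-\operatorname{ord}E>0$ are fixed. Put $n_a=(m-\iota)a(M-a)/M^2$. By (2),
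$$\chi_{a,b}w_{a,b}=e(-n_a\tau)\,G_{a,b}(\tau)\,E_{a,b}(\tau),$$
where
$$G_{a,b}(\tau)=e\Big(-\frac{(m-\iota)(M-a)b}{M^2}\Big)\,A\Big(e\Big(\frac{a\tau+b}M\Big),\,e\Big(\frac{(M-a)\tau-b}M\Big)\Big).$$
The functions $G_{a,b}$ are independent of $m$ in its class, and are $O(Y^{-2})$. By part 1 of lemma 2.2,
$$I_a=O\big(m^2e^{4\pi\sqrt{\nu n_a}}\big).\tag{4}$$

The substitution $(a,b)\mapsto(M-a,-b)$ exchanges $u$ and $v$. It multiplies $\chi_{a,b}$ by $e(mb/M)$ and $w_{a,b}$ by $e(-mb/M)$, so $I_a=I_{M-a}$. The largest value of $n_a$ is taken just at $a=(M\pm1)/2$.

From now on take $a=(M+1)/2$. The $(a,b)$ component of $\rho'(S)^{-1}E$ is $E_{-b,a}$. Let $L_b$ be its coefficient of $q^{-\nu}$. The components $E_{0,b'}$ have positive order, and for $a'\not\equiv0\bmod M$ the order of $E_{a',b'}$ depends only on $a'\bmod M$. So $L_{b_0}\ne0$ for some $b_0$ with $0\le b_0<M$.

We claim that the meromorphic function
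$$F(\tau)=\sum_{b=0}^{M-1}L_b\,G_{a,b}(\tau)$$
on $\mathbf C$ is not identically zero. Choose an integer $j\equiv-b_0\bmod M$ not divisible by $a$, and consider the point $\tau=j/a$. There the first argument of $A$ equals 1 just when $b=b_0$. The second argument never equals 1, because $a$ is coprime to $M-a$ and so $(M-a)j/a$ is not an integer. Hence exactly one term of the sum has a pole at this point, which proves the claim.

So $F(\tau)\sim g\tau^s$ at $\tau=0$ for some $g\ne0$ and some integer $s$. By part 2 of lemma 2.2, $|I_a|$ is asymptotic to a positive constant times a power of $m$ times $e^{4\pi\sqrt{\nu n_a}}$. By (4), the term $I_a+I_{M-a}=2I_a$ dominates all the others. This proves lemma 4.3.

**Theorem 4.4.** *Let $\delta:[0,1]\to[0,\infty)$ be continuous with $\int_0^1\delta<1/12$. Then for all sufficiently large $m$ there is no $\delta$-extremal form of index $m$, for either the $N=2$ or the $N=4$ algebra.*

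Proof. If there were one, lemmas 4.2 and 4.3 would contradict each other. This proves theorem 4.4.

The number $1/12$ is the value of $(k-1)/12$ at $k=2$. When $m$ has a large square factor, $W_m$ has a small subrepresentation, and we can use $k=5/2$ instead.

**Theorem 4.5.** *Let $0\le\delta<1/8$ be a constant. For every sufficiently large prime $p$ there is a $t_0$ such that there is no $\delta$-extremal form of index $pt^2$ for the $N=2$ algebra with $t\ge t_0$.*

Proof. By lemma 2.1, the forms in $M_{5/2}(W_p^+)$ of order greater than $\delta$ make up a space of dimension at least $(1/8-\delta+o(1))p$. Those of order at least $1/8$ are $\eta^3$ times holomorphic forms of weight 1, so they make up a space of dimension $o(p)$. Hence for a large prime $p$ we can fix $w\in M_{5/2}(W_p^+)$ with $\delta<\operatorname{ord}w<1/8$. Put $E=w/\eta^3$ and $\nu=-\operatorname{ord}E>0$.

Let $m=pt^2$. For $r\bmod 2m$ define $\tilde w_r=w_{r/t}$ if $t\mid r$, and $\tilde w_r=0$ otherwise. The map $w\mapsto\tilde w$ commutes with $T$ and with the finite Fourier transform, so $\tilde w$ has type $W_m^+$. Therefore $\sum_rh_r\tilde w_r$ has constant term zero for every weak Jacobi form of weight 0 and index $m$.

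By (2) and the triple product identity, the terms of $V$ of charge $\ell$, graded by $q^h$, add up to $q^{1/8}\eta^{-3}f_\ell$, where
$$f_\ell(\tau)=\sum_{l\in\mathbf Z}(-1)^lq^{(l^2+|\ell-l|)/2}.$$
Suppose that a $\delta$-extremal form exists. As $\operatorname{ord}w>\delta$, we may replace its coefficients by those of $V$ without changing the constant term. So $\sum J_\ell=0$, where $\ell$ runs over the multiples of $t$ in $(-m,m]$ and $J_\ell$ is the constant term of
$$q^{1/8-m/4-\ell^2/(4m)}\,f_\ell\,E_{\ell/t-pt}.$$

First take $\ell>0$. The terms of $f_\ell$ with $1-\ell\le l\le\ell$ cancel in pairs under $l\mapsto1-l$, and the others have $|l|\ge\ell$. So $f_\ell=O(|q|^{\ell^2/2}/Y)$, uniformly in $\ell$. The same holds for $\ell<0$, because $f_{-\ell}=f_\ell$. For $|\ell|\ge t$ we have
$$\frac m4-\frac18+\frac{\ell^2}{4m}-\frac{\ell^2}2\le n',\qquad\text{where }n'=\frac m4\Big(1-\frac1p\Big).$$
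Part 1 of lemma 2.2 therefore gives
$$\sum_{\ell\ne0}J_\ell=O\big(m^3e^{4\pi\sqrt{\nu n'}}\big).$$

Now take $\ell=0$. If $\psi$ is the nontrivial character mod 4, then
$$f_0=-1+2q^{-1/8}\sum_{n\ge1}\psi(n)q^{n^2/8}.$$
By Mellin inversion,
$$\sum_{n\ge1}\psi(n)e^{-n^2x}=L(0,\psi)-L(-2,\psi)x+O(|x|^{3/2})=\tfrac12+\tfrac12x+O(|x|^{3/2})$$
as $x\to0$ with $|\arg x|\le\pi/4$. So $f_0(\tau)\sim-\pi i\tau/2$ in the sector $|\sigma|\le Y$.

We may fix the parity of $t$. The component of index $-pt$ of the vector $L$ of lemma 2.2 is a nonzero multiple of $\sum_{r\bmod2p}(-1)^{rt}a_r$, where $a_r$ is the coefficient of $q^{-\nu}$ in $E_r$. If $a_r\ne0$ then $r^2/(4p)\equiv1/8-\nu\bmod1$. As $p$ is prime, this determines $r\bmod2p$ up to sign. Since $a_r=a_{-r}$, the sum is nonzero.

By part 2 of lemma 2.2, $|J_0|$ is asymptotic to a positive constant times a power of $m$ times $e^{4\pi\sqrt{\nu(m/4-1/8)}}$. It dominates the other terms as $t\to\infty$, which contradicts $\sum J_\ell=0$. This proves theorem 4.5.

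## 5. Examples.

We finish with some special cases and variations of theorem 4.4, all for the $N=2$ algebra.

**Example 5.1.** Take $\delta$ to be a constant less than $1/12$. Suppose that $\phi$ is the elliptic genus of a theory of large central charge $c=6m$, and that $c_{0,0}\ne0$. Then $y^m\phi$ differs from $c_{0,0}V$ in a term with $|\ell|\le m$ and
$$h<\frac c{24}+\frac{3\ell^2}{2c}-\delta .$$
The set of pairs $(i,j)$ satisfying these conditions is closed under decreasing $i$ or $j$. So a term of least weight at which the two series differ comes from a primary state other than the vacuum. By theorem 3.1, the Jacobi form property cannot give such a bound with $\delta$ as large as $5/24$.

**Example 5.2.** Take $\delta(s)=\max\big(0,(1-s^2)/8-\varepsilon\big)$ for any $\varepsilon>0$. The mean of $(1-s^2)/8$ on $[0,1]$ is exactly $1/12$, so theorem 4.4 applies. Under the assumptions of example 5.1, there is a state outside the vacuum module with $|\ell|\le m$ and
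$$h<\frac{c-3}{24}+\frac{3\ell^2}{2(c-3)}+\varepsilon .$$
Up to $\varepsilon+o(1)$, the right side exceeds the bound conjectured in [G-G-K-M-O] by $\ell^2/(8m^2)$.

**Example 5.3.** The proof uses the hypothesis only for $i,j<(1-1/M)m$, since otherwise the left side of (3) is nonnegative. So theorem 4.4 still holds if we allow arbitrary chiral primaries of charge at least $(1-1/M)m$. These can have depth about $m/(4M^2)$, which grows linearly with the central charge.

**Example 5.4.** Adding a fixed finite set of long multiplets, closed under charge conjugation, adds a symmetric polynomial in $u$ and $v$ to $A$. This does not change the poles used in lemma 4.3. So theorem 4.4 remains true with $V$ replaced by the enlarged character.

**Example 5.5.** For comparison, here is the relation given by the points of order 2, which is essentially one of those in [G-G-K-M-O]. Let $m=2n+1$ and suppose that $\phi$ is 0-extremal.

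The $q^0$ term $\sum a_ry^r$ of any weak Jacobi form of weight 0 satisfies $m\sum a_r=6\sum r^2a_r$. So the $q^0$ term of $\phi$ is $y^{-m}+12m-2+y^m$. Summing $\phi/\vartheta^2$ over the points of order 2 and taking the constant term gives
$$t_n+2(t_0+\dots+t_{n-1})=3n+1,$$
where $t_i$ is the number of ways of writing $i$ as an ordered sum of two triangular numbers. This holds for $m=1,3,5,7,11,13$ and fails for $m=9$. It fails for all large odd $m$, because the left side is asymptotic to $\pi n$.

Here the multiplier does not vanish at the cusp with $a=0$. So the relation involves the coefficient of $q^0y$, which has depth only $1/(4m)$, and it gives no lower bound for $\delta(m)$ that is independent of $m$. This is why points of large order are used in section 4.
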